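# The exact cyclicity of quadratic triangles and segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangle (three-saddle loop) of a quadratic vector field has cyclicity exactly three under quadratic perturbations. Every segment (two-saddle loop) bounding a period annulus has cyclicity exactly two. In the Hamiltonian case the same bounds hold for the whole closed period annulus. This proves the values asserted by Żołądek in 1995 and replaces the bound three of Gavrilov and Iliev for Hamiltonian segments by the sharp bound two.

## 1. Introduction

Let $X_0$ be a planar quadratic vector field. A *triangle* of $X_0$ is a polycycle formed by three hyperbolic saddles in $\mathbb R^2$ and three straight connections. A *segment* is a polycycle formed by two hyperbolic saddles, a straight connection, and a second connection running back. These are the bounded hyperbolic polycycles with more than one vertex that occur in Hilbert's 16th problem for quadratic systems [5].

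The *cyclicity* of a compact invariant set is the least $N$ such that, in some neighbourhood of the set, all quadratic fields close to $X_0$ have at most $N$ limit cycles.

### Previous results

Żołądek [21] asserted that triangles have cyclicity three and segments have cyclicity two. As Gavrilov and Iliev explain [7, §1], he deduced this from the zeros of Melnikov functions. That deduction is not valid in general, because a polycycle with several saddles can produce *alien* limit cycles, which such zeros do not detect [4].

For Hamiltonian elliptic segments, Li and Roussarie [13] obtained the bound two for a restricted set of perturbation directions. For arbitrary perturbations, the best result we know is that of Gavrilov and Iliev [7]: a Hamiltonian segment, and its closed period annulus, have cyclicity at most three. They showed that two cycles can occur and left open whether three can.

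The theory of generic polycycles [16] requires the product of the hyperbolicity ratios to differ from $1$. This fails for every triangle and for every segment around a center. General finiteness statements, such as the one announced in [17], do not give sharp values.

### Results

**Theorem 1.** *Every triangle has cyclicity exactly $3$.*

**Theorem 2.** *Every segment has cyclicity at most $2$. If the product of its hyperbolicity ratios is $1$, in particular if it bounds a period annulus, its cyclicity is exactly $2$.*

**Theorem 3.** *Let $X_0$ be Hamiltonian, and let $\overline\Pi$ be the closed region bounded by a segment or a triangle. The cyclicity of $\overline\Pi$ is exactly $2$ for a segment and exactly $3$ for a triangle.*

Theorem 3 counts together the cycles born from the center, from the open annulus and from the polycycle.

If no hyperbolicity ratio of a triangle equals $1$, its open period annulus has cyclicity two [20, Theorem 5]. By Theorem 1, every such triangle therefore undergoes an alien bifurcation in the strong sense of [14, §5].

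Two special cases are included without a claim of priority. Segments whose product of ratios differs from $1$ fall under [6, 16]. The Hamiltonian triangle, a single point in the two-parameter family of triangles, is the subject of [19], which we have not been able to consult. To our knowledge, Theorems 1–3 have otherwise not been proved before.

### Method

We use the idea with which Marín and Villadelprat [14] treat unbounded hemicycles. One expands the Dulac maps with remainders that are flat uniformly in the parameters, divides these remainders in the ideal of the center conditions, and applies Rolle's theorem. The scheme goes back to Bautin [1] and Roussarie [18].

In [14] only one connection breaks, so the difference map has an expansion in one variable. Here all connections break, and the Dulac maps are singular at different points. We therefore divide each Dulac map separately, in coordinates in which Hamiltonian and symmetric passages are exactly the identity. The resulting estimates hold however close an orbit comes to any one saddle.

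## 2. Tools

### Flat functions

Let $X_\mu$ be an analytic family, with $\mu$ near $\mu_0$, and put $\theta=u\,\partial_u$. Let $\mathcal F$ be the class of smooth functions $f(u;\mu)$, defined for small $u>0$, with the following property: for some $\epsilon>0$, every derivative $\theta^j\partial_\mu^\alpha f$ is $O(u^\epsilon)$, uniformly for $\mu$ near $\mu_0$.

We use the following result from [15]; see also [14, Appendix A]. The Dulac map of a hyperbolic saddle with ratio $\lambda(\mu)$, between smooth sections with origins on the separatrices, has the form
$$D(u)=u^{\lambda(\mu)}\big(\kappa(\mu)+f(u;\mu)\big),\qquad \kappa>0\text{ smooth},\quad f\in\mathcal F. \tag{1}$$

The class $\mathcal F$ is closed under sums, products, $\theta$, $\partial_\mu$, multiplication by $\log u$ or by smooth functions of $\mu$, and substitution of a Dulac map for $u$. Let $\mathcal L$ be the class of functions $\alpha(\mu)\log u+\beta(\mu)+f$, with $\alpha,\beta$ smooth and $f\in\mathcal F$. If such a function vanishes identically for some $\mu$, so do its three terms. By (1),
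$$D\in\mathcal F,\qquad \theta D/D-\lambda\in\mathcal F,\qquad \log D'\in\mathcal L\ \text{ with }\alpha=\lambda-1 .$$

**Lemma 4 (division).** *Let each of $m_1,\dots,m_j$ be a coordinate of $\mu$ or a product of two coordinates, with no coordinate used twice. Suppose $f$ is smooth, or lies in $\mathcal F$ or $\mathcal L$, and vanishes on $\{m_1=\dots=m_j=0\}$ near $\mu_0$. Then $f=\sum m_if_i$ with the $f_i$ in the same class.*

*Proof.* Coordinates that do not vanish at $\mu_0$ are units and can be dropped. For the others, the integral form of Taylor's formula gives
$$f=f|_{x=0}+xg,\qquad f=f|_{x=0}+f|_{y=0}-f|_{x=y=0}+xy\,\tilde g,$$
with $g,\tilde g$ in the same class as $f$. Apply this to $m_1$. The restricted functions vanish on $\{m_2=\dots=m_j=0\}$, so induction finishes the proof. ∎

### Flux coordinates

We parametrize each transversal section by the flux of $X_\mu$ across it, increasing towards the inside of the polycycle. Each Dulac map uses its own separatrices as origins. These coordinates have three properties.

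- The two coordinates on a section shared by two saddles differ by a translation.
- If $X_\mu$ is Hamiltonian, every Dulac map is the identity, since flux is the increment of the Hamiltonian.
- An affine reflection that reverses $X_\mu$ and permutes the sections preserves the coordinates.

### Shifted arguments

Let $D$ be a Dulac map or the identity, and let $a(\mu),b(\mu)$ vanish at $\mu_0$. Put
$$v=D(u),\quad s=u+a,\quad t=v+b,\quad \xi=\log\frac su,\quad \eta=\log\frac tv,\quad \Lambda=\frac{\theta D}{D}.$$
We work on the interval $I_\mu=\{0<u<\delta:\ s>0,\ t>0\}$. In Sections 2–4, estimates on $I_\mu$ are uniform, and $o(\cdot)$ refers to $\delta\to0$, $\mu\to\mu_0$.

The function
$$\chi(x)=\frac{1-e^{-x}}{x}=\int_0^1e^{-\sigma x}\,d\sigma$$
maps $\mathbb R$ onto $(0,\infty)$, with $\chi'<0$ and $\chi(0)=1$. We have
$$\theta\xi=-\xi\chi(\xi),\qquad \theta\eta=-\Lambda\,\eta\chi(\eta). \tag{2}$$

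Put $\Omega=1+\chi(\xi)+\chi(\eta)$. Call a function $g$ *tame* if $g=O(1)$ and $\theta g=O(\Omega)$. Call it *negligible* if $g=o(1)$ and $\theta g=o(\Omega)$. The product of a tame and a negligible function is negligible. The function $1/\log u$ is negligible, and $g/\log u$ is tame for $g\in\mathcal L$.

Write $[f]_1=f(s)-f(u)$ and $[f]_2=f(t)-f(v)$. In particular $a=[\mathrm{id}]_1$ and $b=[\mathrm{id}]_2$.

**Lemma 5.** *For $f\in\mathcal F$, the following functions are negligible:*
$$f(u),\quad f(v),\quad f(s),\quad f(t),\quad \frac{[f]_1}{\xi}\log u,\quad \frac{[f]_2}{\eta}\log u .$$

*Proof.* The first two are clear. Next,
$$\theta\big(f(s)\big)=(\theta f)(s)\,\big(1-\xi\chi(\xi)\big).$$
For $\xi\ge0$ the last factor lies in $(0,1]$. For $\xi<0$ we have $|\xi|\le|\log s|$. In both cases the product is $o(\Omega)$.

Now put
$$\langle f\rangle=\frac{[f]_1}{\xi}=\int_0^1(\theta f)(ue^{\sigma\xi})\,d\sigma . \tag{3}$$
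The integral also defines $\langle f\rangle$ when $\xi=0$. By (2),
$$\theta\langle f\rangle=\langle\theta f\rangle+\chi(\xi)\big(\langle f\rangle-(\theta f)(s)\big).$$
It therefore suffices to show that $\langle f\rangle\log u=o(1)$ for all $f\in\mathcal F$, and that $\chi(\xi)s^\epsilon\log u=o(\Omega)$.

If $\xi\le0$, both follow from $s\le u$. If $\xi>0$, then $\langle f\rangle=O(s^\epsilon\chi(\epsilon\xi))$ and $|\log u|=|\log s|+\xi$. Both claims follow because $\chi(x)\le1$ and $x\chi(x)\le1$ for $x>0$.

The same argument applies to $(v,t,\eta)$, since $\theta=\Lambda\,v\partial_v$, $\Lambda$ is bounded, and $\log u/\log v$ is tame. ∎

### A Rolle step

Suppose $\Delta'=JG$ with $J>0$, and let $U_0>0$ and $V_0$ be smooth functions. Define
$$\widehat G=G-\frac{V_0}{U_0}\Delta,\qquad Z=\Delta\,\exp\Big(-\int_{\delta/2}^u \frac{JV_0}{U_0}\Big). \tag{4}$$
Then $Z'$ is a positive multiple of $\widehat G$. Hence $\widehat G$ has a zero between any two zeros of $\Delta$. If $\widehat G\equiv0$, then $\Delta$ has no isolated zero.

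## 3. Triangles

### The family

An affine change of variables puts the three saddles of any nearby field at the points $e_1,e_2,e_3$ of the plane $x_1+x_2+x_3=1$. With indices modulo $3$, and after rescaling time, the field is
$$X_\mu=\sum_i x_{i+1}x_{i+2}\big[k_i(e_{i+2}-e_{i+1})+n_i(2e_i-e_{i+1}-e_{i+2})\big],\qquad \sum k_i=3 .$$
The parameter space has dimension five. At $\mu_0$ we have $n_i=0$ and $k_i>0$, and the flow runs $e_1\to e_2\to e_3\to e_1$.

Let $\Sigma_i$ be a short piece of the median through $e_i$, around the midpoint of the opposite side. In flux coordinates, consider the following Dulac maps:

- $D:\Sigma_3\to\Sigma_1$ at $e_2$, with exponent $\lambda$;
- $\Psi:\Sigma_1\to\Sigma_2$ at $e_3$, with exponent $1+q$;
- $\Phi:\Sigma_3\to\Sigma_2$ at $e_1$, for the field $-X_\mu$, with exponent $1+p$.

Let $a,b,c$ be the translations between the two coordinates on $\Sigma_3,\Sigma_1,\Sigma_2$ respectively. Limit cycles near the triangle correspond to isolated zeros in $I_\mu$ of
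$$\Delta(u)=\Psi\big(D(u)+b\big)+c-\Phi(u+a).$$
We have $\Delta'=JG$, where
$$G=\log\frac{\Psi'(t)D'(u)}{\Phi'(s)},\qquad J=\Phi'(s)\,\frac{e^G-1}{G}>0 .$$

Put $\tau=b+c-a$. We claim that $(\tau,a,b,p,q)$ are local coordinates at $\mu_0$. If $n_3=0$, the side $e_1e_2$ is invariant, so $a=0$. Also $\partial a/\partial n_3\ne0$, because the Melnikov integrand $X_0\wedge\partial_{n_3}X_\mu$ has constant sign on that side. The same holds for $(b,n_1)$ and $(c,n_2)$. Finally, on $\{n=0\}$,
$$1+p=k_3/k_2,\qquad 1+q=k_1/k_2,\qquad \lambda=k_3/k_1. \tag{5}$$
This proves the claim.

Five planes in parameter space will be used.

| Plane | Equations | Consequences near $\mu_0$ |
|---|---|---|
| $L$ | $n=0$ | $a=b=c=0$ |
| $H$ | $n_i=k_{i+1}-k_{i+2}$ for all $i$ | $\Phi=D=\Psi=\mathrm{id}$ |
| $R_1$ | $n_1=n_2+n_3=0,\ k_2=k_3$ | $\Phi=\mathrm{id},\ \Psi=D^{-1},\ b=0$ |
| $R_2$ | $n_2=n_3+n_1=0,\ k_3=k_1$ | $D=\mathrm{id},\ \Phi=\Psi,\ a=b$ |
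| $R_3$ | $n_3=n_1+n_2=0,\ k_1=k_2$ | $\Psi=\mathrm{id},\ \Phi=D,\ a=0$ |

On $L$ the field has the first integral $\prod x_i^{k_i}$. On $H$ it is Hamiltonian. On $R_i$ it is reversed by the reflection that fixes $e_i$ and exchanges the other two vertices. Thus $\Delta\equiv0$ on all five planes. The table then gives $\tau=0$ and $\Psi\circ D=\Phi$ on all of them.

The planes $L,H,R_1,R_2,R_3$ lie, respectively, in the surfaces of $\{\tau=0\}$ given by
$$a=b=0;\qquad p=q=0;\qquad p=b=0;\qquad p-q=a-b=0;\qquad q=a=0 .$$
If one of these surfaces contains $\mu_0$, then by (5) so does the corresponding plane, and the two coincide near $\mu_0$ by dimension. Consequently, near $\mu_0$,
$$\begin{aligned}
\Phi&=\mathrm{id}&&\text{on }\{\tau=p=qb=0\},\\
\Psi&=\mathrm{id}&&\text{on }\{\tau=q=pa=0\},\\
\Psi\circ D&=\Phi&&\text{on }\{\tau=pa=qb=0\}.
\end{aligned}\tag{6}$$
Comparing exponents in the last line and using Lemma 4, we get
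$$\lambda(1+q)-(1+p)=O(|\tau|+|pa|+|qb|). \tag{7}$$

### Division

We have the identities
$$\Delta=\tau+[\Psi-\mathrm{id}]_2-[\Phi-\mathrm{id}]_1+(\Psi\circ D-\Phi)(u),$$
$$G=[\log\Psi']_2-[\log\Phi']_1+\log\frac{(\Psi\circ D)'}{\Phi'}(u).$$
Using (6), apply Lemma 4 to $\Phi-\mathrm{id}$, to $\Psi-\mathrm{id}$, to the $\mathcal F$-parts of $\log\Phi'$ and $\log\Psi'$, and to the last term of each identity. This gives
$$\Delta=\tau U_0+pU_1+qU_2,\qquad G=q\eta-p\xi+\tau V_0+pV_1+qV_2. \tag{8}$$
Here, with each $*$ denoting some element of $\mathcal F$,
$$U_0=1+[*]_1+[*]_2+*(u),$$
$$U_1=[*]_1+a\big([*]_2+*(u)\big),\qquad U_2=[*]_2+b\big([*]_1+*(u)\big).$$
The $V_i$ have the same form, except that the terms $*(u)$ lie in $\mathcal L$.

By Lemma 5, $V_0/\log u$ is tame, and
$$U_0-1,\quad U_1,\quad U_2,\quad \frac{U_1\log u}{\xi},\quad \frac{U_2\log u}{\eta},\quad \frac{V_1}{\xi},\quad \frac{V_2}{\eta}$$
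are negligible. In (4) the terms with the factor $\tau$ cancel, and we obtain
$$\widehat G=q\eta\,(1+E_2)-p\xi\,(1+E_1), \tag{9}$$
where
$$E_1=\frac{U_1V_0/U_0-V_1}{\xi},\qquad E_2=\frac{V_2-U_2V_0/U_0}{\eta}$$
are negligible. When $pa\cdot qb>0$, the zeros of $\widehat G$ are those of
$$W=\log\frac{p\xi}{q\eta}+E,\qquad\text{where } E=\log\frac{1+E_1}{1+E_2}.$$

**Proposition 6.** *Let $\delta$ be small and $\mu$ close to $\mu_0$. Suppose that $pq<0$, that $ab<0$, and that $\Delta$ has a zero in $I_\mu$. Then $W'$ has at most one zero in $I_\mu$. If $X_0$ is Hamiltonian, then $|\xi|+|\eta|=O(|p-q|)$ at that zero.*

*Proof.* We show that $\theta^2W$ has the sign of $b$ at every zero of $\theta W$. This implies that there is at most one such zero.

*Step 1: $\xi$ and $\eta$ are bounded at the zeros.* By (2),
$$\theta W=\lambda\chi(\eta)-\chi(\xi)+o(\Omega).$$
Since $\xi\eta<0$, one of $\chi(\xi),\chi(\eta)$ is greater than $1$ and the other is less than $1$. At a zero of $\theta W$ the larger is therefore bounded above, and then the smaller is bounded away from $0$. So $|\xi|,|\eta|\le C_0$, with $C_0$ depending only on $\mu_0$.

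*Step 2: the second derivative.* Regard $(\xi,\eta)\in[-C_0,C_0]^2$ as additional independent parameters. To do so, substitute $s=ue^\xi$ and $t=D(u)e^\eta$, and express all quotients $[f]_1/\xi$ and $[f]_2/\eta$, including $a/\xi$ and $b/\eta$, as in (3). Then $E=E(u;\xi,\eta,\mu)$ belongs to $\mathcal F$, uniformly on this square. The total derivative $\theta$ becomes
$$u\partial_u-\xi\chi(\xi)\,\partial_\xi-\Lambda\eta\chi(\eta)\,\partial_\eta .$$
Hence
$$\theta W=(\lambda-1)\chi(\eta)+\big(\chi(\eta)-\chi(\xi)\big)+T_1, \tag{10}$$
$$\theta^2W=\xi\,(\chi\chi')(\xi)-\lambda^2\eta\,(\chi\chi')(\eta)+T_2, \tag{11}$$
where
$$T_1=(\Lambda-\lambda)\chi(\eta)+\theta E,\qquad T_2=\theta T_1-\lambda(\Lambda-\lambda)\,\eta\,(\chi\chi')(\eta)$$
belong to $\mathcal F$.

Put $S=|\xi|+|\eta|$. Since $\xi\eta<0$ and $\chi'<0$, we have $|\chi(\eta)-\chi(\xi)|\asymp S$. For the same reason, the explicit part of (11) has size $\asymp S$ and has the sign of $\eta$, which is the sign of $b$. It remains to prove that $T_2=o(S)$ at the zeros of $\theta W$.

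*Step 3: $X_0$ is not Hamiltonian.* We may assume $p(\mu_0)q(\mu_0)\le0$, since otherwise the statement is vacuous. By (5), $\lambda(\mu_0)\ne1$. Then (10) shows that $S$ is bounded away from $0$ at a zero, while $T_2=o(1)$.

*Step 4: $X_0$ is Hamiltonian.* Now all five coordinates vanish at $\mu_0$. On $R_2$ we have $\widehat G\equiv0$ and $p\xi=q\eta$, so $E=0$ at the points of $R_2$ with $pa\neq0$. Let $\mu\to\mu_0$ through such points, with $u$ fixed. This gives $E(u;0,0,\mu_0)\equiv0$.

Also $\Lambda=\lambda=1$ at $\mu_0$. So $T_1$ and $T_2$ vanish identically at $(\xi,\eta,\mu)=(0,0,\mu_0)$, and the mean value theorem gives
$$T_1,\ T_2=O(u^\epsilon)\,\big(S+|\mu-\mu_0|\big).$$

Put $P=|p|+|q|=|p-q|$. Evaluating (8) at a zero of $\Delta$ gives $\tau=o(P)$. Moreover $|a|+|b|=O(S)$. Therefore $T_1,T_2=o(S+P)$, and (7) gives $|\lambda-1|\asymp P$. At a zero of $\theta W$, equation (10) now forces $P\asymp S$. Hence $T_2=o(S)$, and the last assertion follows as well. ∎

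### Proof of Theorem 1

*Upper bound.* Two of the three hyperbolicity ratios of $X_\mu$ lie weakly on the same side of $1$. After one of the three cyclic relabellings we may therefore assume $pq\le0$.

If $pa=qb=0$, then $\widehat G\equiv0$ and there is no limit cycle. If $pa\cdot qb\le0$ and the two factors are not both zero, then $\widehat G$ has no zero by (9), so there is at most one limit cycle.

Otherwise $pq<0$ and $ab<0$. If $\Delta$ has a zero, Proposition 6 shows that $W$, and hence $\widehat G$, has at most two zeros. So $\Delta$ has at most three.

*Lower bound.* Cyclicity is upper semicontinuous along $L$, so it suffices to treat distinct $k_i$. Label the vertices so that $k_2$ is the middle value. Then at $\mu_0$,
$$pq<0,\qquad \lambda\ne1,\qquad \lambda(1+q)=1+p.$$
In what follows, $p,q,\lambda$ denote these values. Let $\kappa_1,\kappa_2,\kappa_3$ be the leading coefficients of $\Phi,D,\Psi$ at $\mu_0$. Since $\Psi\circ D=\Phi$, we have $\kappa_3\kappa_2^{1+q}=\kappa_1$.

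Keep $p,q$ fixed and take
$$a=\varepsilon\bar a,\qquad b=\kappa_2\varepsilon^{\lambda}\bar b,\qquad c=\kappa_1\varepsilon^{1+p}\bar c .$$
Since $|\mu-\mu_0|\log\varepsilon\to0$ as $\varepsilon\to0^+$, formula (1) gives
$$\frac{\Delta(\varepsilon x)}{\kappa_1\varepsilon^{1+p}}\longrightarrow F(x)=(x^\lambda+\bar b)^{1+q}-(x+\bar a)^{1+p}+\bar c .$$
It suffices to make $F$ change sign three times.

With $\xi=\log(1+\bar a/x)$ and $\eta=\log(1+\bar b/x^\lambda)$, we have
$$F'=(1+p)\,x^p\,(e^{q\eta}-e^{p\xi}).$$
The line $p\xi=q\eta$ has negative slope. Along it, $\chi(\xi)/\chi(\eta)$ takes every positive value, and it equals $1$ at the origin. So it equals $\lambda$ at a point $(\xi_0,\eta_0)$ with $\xi_0\eta_0<0$. Choose $\bar a=e^{\xi_0}-1$ and $\bar b=e^{\eta_0}-1$, and choose $\bar c$ so that $F(1)=0$.

The function $W_0=\log\big(p\xi/(q\eta)\big)$ satisfies (10) and (11) with $T_1=T_2=0$. So it has a zero of order exactly two at $x=1$, and $F$ has a zero of order exactly three there.

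Since $\partial W_0/\partial\bar b\ne0$, a small change of $\bar b$ gives $F'$ two simple zeros near $1$. A small change of $\bar c$ then places $0$ between the two critical values. Now $F$ changes sign three times. ∎

## 4. Segments

### The family

Put the saddles at $(\pm1,0)$, with the straight connection of $X_0$ running from left to right and the other connection in $y>0$. The coefficient of $xy$ in $\dot y$ is nonzero, because the transverse eigenvalues at the two saddles have opposite signs. So a shear removes the $y^2$ term from $\dot y$. After rescaling time, all nearby fields take the form
$$\dot x=1-x^2+y(\gamma_0+\gamma_1x+\gamma_2y),\qquad \dot y=n(1-x^2)+y(l+mx).$$
At $\mu_0$ we have $n=0$ and $m>|l|$.

Take a section across each connection. Let $\Psi$ be the Dulac map of $X_\mu$ at $(1,0)$, and $\Phi$ that of $-X_\mu$ at $(-1,0)$. Both start on the section across the straight side. Call their exponents $1+q$ and $1+p$. On $\{n=0\}$,
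$$1+q=\frac2{m+l},\qquad 1+p=\frac2{m-l}. \tag{12}$$

We use Section 2 with $D=\mathrm{id}$ and $a=0$:
$$\Delta(u)=\Psi(u+b)+c-\Phi(u),\qquad G=\log\frac{\Psi'(t)}{\Phi'(u)} .$$
The reflection $x\mapsto-x$, combined with time reversal, preserves the normal form. It exchanges $\Phi$ and $\Psi$ and changes the sign of $b$. So in proving upper bounds we may prescribe the sign of $b$.

Let $p_0,q_0$ be the values of $p,q$ at $\mu_0$. The product of the hyperbolicity ratios is $1$ exactly when $p_0=q_0$.

### Proof of Theorem 2 when $p_0\ne q_0$

Take $b\ge0$, so that $\log t/\log u\in(0,1]$. At a zero of $G$,
$$p\log u=q\log t+O(1).$$
If such zeros occur arbitrarily close to $(0,\mu_0)$, then $q_0\ne0$ and $\log t/\log u\to p_0/q_0<1$. Hence $u/t=O(u^\epsilon)$ for some $\epsilon>0$. The same equation shows that $p$ has the sign of $q_0$ and that $|p|\ge1/|\log u|$.

Thus $\theta G=-p+O(u/t)+O(u^\epsilon)$ has the sign of $-q_0$ at every zero of $G$. So $G$ has at most one zero, and $\Delta$ has at most two.

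### Proof of Theorem 2 when $p_0=q_0$

By (12), $l=0$ at $\mu_0$. With $\sigma=2/m$,
$$\operatorname{div}(y^{\sigma-1}X_0)=\gamma_1y^\sigma .$$
Integrate over the part of the interior of the loop where $y>\varepsilon$. The boundary flux is $O(\varepsilon^\sigma)$, so $\gamma_1=0$. Thus $\mu_0$ lies in the reversible family $R=\{n=l=\gamma_1=0\}$. We take both sections on the axis $x=0$.

Put $\tau=b+c$ and $r=q-p$. We have $b=0$ when $n=0$. Also $\partial b/\partial n\ne0$ and $\partial c/\partial\gamma_1\ne0$, because the corresponding Melnikov integrands are positive multiples of $(1-x^2)^2$ and $-mx^2y^2$. Together with (12), this shows that $(\tau,r,b,q,\gamma_0,\gamma_2)$ are local coordinates.

On $R$ we have $\Phi=\Psi$ and $b=c=0$, so $R=\{\tau=r=b=0\}$ by dimension. If $q_0=0$, then $\mu_0$ also lies in the Hamiltonian family $\{l=\gamma_1=0,\ m=2\}$. There $\Phi=\Psi=\mathrm{id}$ and $\tau=0$, so this family is $\{\tau=r=q=0\}$. Thus
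$$\Psi=\mathrm{id}\ \text{ on }\{\tau=r=q=0\},\qquad \Psi=\Phi\ \text{ on }\{\tau=r=qb=0\}.$$

Apply Lemma 4 as before to the identities
$$\Delta=\tau+[\Psi-\mathrm{id}]_2+(\Psi-\Phi)(u),\qquad G=[\log\Psi']_2+\log\frac{\Psi'}{\Phi'}(u).$$
We obtain
$$\Delta=\tau U_0+rU_1+qU_2,\qquad G=q\eta+r\log u+\tau V_0+rV_1+qV_2. \tag{13}$$
Here $U_0-1$ and $U_1$ have the form $[*]_2+*(u)$, and $U_2=[*]_2+b\cdot *(u)$. The $V_i$ have the same form, with a smooth function of $\mu$ added to $*(u)$.

By Lemma 5, $V_0$ and $V_1$ are tame, while $U_0-1$, $U_1$, $U_2\log u/\eta$ and $V_2/\eta$ are negligible. Hence
$$\widehat G=q\eta\,(1+E_2)+r\log u\,(1+E_1) \tag{14}$$
with $E_1,E_2$ negligible.

*Upper bound.* Take $b\le0$. If $qb=0$ or $r=0$, then $\widehat G$ has no zero or vanishes identically. Otherwise $\eta<0$, so $\chi(\eta)>1$ and $\Omega\le3\chi(\eta)$. Therefore
$$\theta\log\left|\frac{\eta\,(1+E_2)}{(1+E_1)\log u}\right|=-\chi(\eta)+o(\Omega)<0 .$$
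So $\widehat G$ has at most one zero. In all cases $\Delta$ has at most two isolated zeros.

*Lower bound.* By semicontinuity along $R$ we may assume $q_0\ne0$. Use the coordinates $(c,r,b,q,\gamma_0,\gamma_2)$. At $\mu_0$, formula (1) gives, as $u\to0$,
$$\partial_c\Delta\sim1,\qquad \partial_b\Delta\sim\kappa(1+q_0)u^{q_0},\qquad \partial_r\Delta\sim\kappa u^{1+q_0}\log u .$$
These three functions have different orders at $0$. So some linear combination of them changes sign twice in any prescribed interval $(0,\delta)$. A small perturbation in that direction has two limit cycles there. ∎

## 5. Closed Hamiltonian annuli

Let $X_0$ be Hamiltonian with polycycle $\Gamma$. Put $d=2$ for a segment and $d=3$ for a triangle. Let $z\in[0,z_0]$ be the energy, normalized so that $z=0$ at the center and $z=z_0-u$ near $\Gamma$. The lower bounds in Theorem 3 follow from Theorems 1 and 2. For the upper bounds we use three published results.

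**(A) Open annuli** ([8, 10] for the triangle; [2, 9, 10, 22] for segments). The first nonvanishing Melnikov functions of analytic one-parameter quadratic perturbations of $X_0$ lie in a vector space of dimension $d+1$. Each nonzero element of this space has at most $d$ zeros in $(0,z_0)$, counted with multiplicity.

**(B) Bautin's theorem** [1], in the form given in [20]. For
$$\dot\zeta=(i+\alpha)\zeta+A\zeta^2+B\zeta\bar\zeta+C\bar\zeta^2,$$
the displacement along a ray is $\sum_{j=0}^3\ell_j\rho^{2j+1}\phi_j$. The $\phi_j$ are analytic in the radius $\rho$ and the parameters, and nonzero at $\rho=0$. The coefficients are
$$\ell_0=\alpha,\qquad \ell_1=\operatorname{Im}(AB),\qquad \ell_2=\operatorname{Im}\big[(2A+\bar B)(A-2\bar B)\bar BC\big],$$
$$\ell_3=\operatorname{Im}\big[(|B|^2-|C|^2)(2A+\bar B)\bar B^2C\big].$$
Hamiltonian centers satisfy $2A+\bar B=0$. Reversible centers satisfy $\operatorname{Im}(\bar B^3C)=0$. Lotka–Volterra centers, such as those of $L$, satisfy $B=0$.

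**(C) Principal solutions** (Hartman [11], Levin [12]; see [3, Chapter 3]). Let $M_0,\dots,M_d$ be smooth on an open interval. Suppose each nontrivial linear combination has at most $d$ zeros, counted with multiplicity, and $M_j=o(M_{j+1})$ at one endpoint for all $j<d$. Then none of the Wronskians $\operatorname{Wr}(M_0,\dots,M_j)$ vanishes on the interval.

### Step 1: limit functions

Define
$$(\beta_0,\beta_1,\beta_2)=(r,\ \tau,\ qb)\quad\text{for a segment},$$
$$(\beta_0,\dots,\beta_3)=\big(\tau,\ qb-pa,\ pa(p-q),\ pa(a-b)\big)\quad\text{for the triangle}.$$
Every smooth function that vanishes on the center families of Section 3 or 4 is a combination of the $\beta_j$. For a segment this is Lemma 4. For the triangle, Lemma 4 gives
$$f=\tau f_0+paf_1+qbf_2=\tau f_0+\beta_1f_2+pa(f_1+f_2).$$
Here $f_1+f_2$ vanishes on $R_2=\{\tau=p-q=a-b=0\}$, so we can divide once more.

Let $M_j$ be the coefficient of $\beta_j$ in $\Delta$, evaluated at $\mu_0$. For each $j$ there is an analytic arc through $\mu_0$ along which all the other $\beta_i$ are $o(\beta_j)$. Keeping unlisted coordinates fixed, we take:

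- for a segment: $r=\varepsilon$; $\ \tau=\varepsilon$; $\ q=b=\varepsilon$;
- for the triangle: $\tau=\varepsilon$; $\ q=b=\varepsilon$; $\ (p,a)=-(q,b)=(\varepsilon,\varepsilon^2)$; $\ (p,a)=-(q,b)=(\varepsilon^2,\varepsilon)$.

Step 2 will show that $M_j\not\equiv0$. So, up to a constant factor, $M_j$ is the first nonvanishing Melnikov function of the $j$-th arc. In particular it does not depend on the section, it is analytic in $z\in[0,z_0)$, and it vanishes at $z=0$.

Now take a sequence $\mu\to\mu_0$ of fields with a fixed number of limit cycles in shrinking neighbourhoods of $\overline\Pi$. By symmetry we may assume $b\le0$ for a segment and $pq\le0$ for the triangle. Put $N=\sum|\beta_j|$, which is positive. After passing to a subsequence, $\beta/N\to\bar\beta\ne0$, and each cycle tends to the center, to a closed orbit, or to $\Gamma$. Let $\nu\le d$ be the number tending to $\Gamma$, and put $M=\sum\bar\beta_jM_j$.

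The displacement along a line through the focus can be divided in the same way. After division by $N$, it converges with all derivatives to $\pm M/(dz/d\rho)$, on compact sets and including $\rho=0$. If $M/z$ has order $j$ at $z=0$, this limit has order $2j+1$ at $\rho=0$. The focus accounts for one zero there, and each small cycle for two. By Rolle's theorem:

> $(\ast)$ The number of cycles not tending to $\Gamma$ is at most the number of zeros of $M/z$ in $[0,z_0)$, counted with multiplicity.

### Step 2: behaviour at $\Gamma$

At $\mu_0$ we have $J=1$ and $V_0=O(\log u)$. By (4), locally uniformly on $(0,\delta)$,
$$Z/N\to\omega M,\qquad (\omega M)'=\omega\lim\widehat G/N, \tag{15}$$
where $\omega>0$ has a finite positive limit as $u\to0$. The computations in this step need no sign assumptions, so they also apply along the arcs of Step 1.

For a segment, (14) gives, as $u\to0$,
$$\lim\widehat G/N=\bar\beta_0\,(1+o(1))\log u+\bar\beta_2\,\frac{1+o(1)}u .$$
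Also $M_0=U_1|_{\mu_0}$ and $M_1=U_0|_{\mu_0}$. So $M_0\not\equiv0$, $M_0\to0$, $M_1\to1$ and $|M_2|\asymp|\log u|$.

For the triangle, rewrite (9) as
$$\frac{\widehat G}N=\frac\eta b\,(1+E_2)\,K_\mu,\qquad K_\mu=\frac{\beta_1-pa(e^w-1)}N,\qquad w=\log\frac{\xi/a}{\eta/b}+E .$$
For fixed $u$, the function $w$ is smooth in $\mu$ and vanishes on $R_2$. Moreover
$$w=\log\frac vu-\frac a{2u}+\frac b{2v}+E+O(a^2+b^2).$$
By (1), (7) and the flatness of $E(u;\xi,\eta,\mu)$, at $\mu_0$ we have $\partial_pw=\log u+O(1)$ and $\partial_aw=-(1+o(1))/(2u)$. Hence
$$K_\mu\to K=\bar\beta_1-\bar\beta_2\big(\log u+O(1)\big)+\bar\beta_3\,\frac{1+o(1)}{2u}. \tag{16}$$
We have $M_0=U_0|_{\mu_0}\to1$. By (15) and (16),
$$|M_1|\asymp|\log u|,\qquad |M_2|\asymp\log^2u,\qquad |M_3|\asymp1/u.$$

In both cases the $M_j$ are linearly independent, and $M_j=o(M_{j+1})$ at $\Gamma$.

### Step 3: $\bar\beta_j=0$ for $j>d-\nu$

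Assume $\nu\ge1$. We use the following observation. Suppose that $f_\mu\to f$ locally uniformly on $(0,\delta)$, that $|f(u)|\to\infty$ as $u\to0$, and that $f_\mu$ has $\nu$ zeros in $I_\mu$ tending to $0$. Then $f_\mu'$ also has $\nu$ zeros tending to $0$.

Indeed, Rolle's theorem gives $\nu-1$ of them. Given $u_2>0$, choose $u_1<u_2$ with $|f(u_1)|>|f(u_2)|$. Then $|f_\mu|$ eventually has an interior maximum between the last of the $\nu$ zeros and $u_2$. Since $u_2$ is arbitrary, this gives one more.

*Segment.* Suppose $\bar\beta_2\ne0$. The observation applied to $Z/N$ gives a zero of $\widehat G$ tending to $0$. At that zero, (14) and $b\le0$ give
$$|qb|/u\le|q\eta|\le2|r\log u| .$$
So $qb=o(r)$, a contradiction. Hence $\bar\beta_2=0$.

If $\nu=2$, then $\widehat G$ vanishes between the two zeros of $\Delta$. By (2), $|\eta/\log u|$ is nonincreasing. So $|q\eta|\le2|r\log u|$ also holds at the larger zero of $\Delta$. Evaluating (13) there gives $\tau=o(r)$. Hence $\bar\beta_1=0$.

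*Triangle.* Suppose $(\bar\beta_1,\bar\beta_2,\bar\beta_3)\ne0$. The observation applied to $Z/N$ shows that $\widehat G$, which is not identically zero, has $\nu$ zeros tending to $0$. So $pq<0$ and $ab<0$, and Proposition 6 gives $\nu\le2$.

Suppose moreover that $(\bar\beta_2,\bar\beta_3)\ne0$. By (16), the observation also applies to $K_\mu=qb(1-e^W)/N$. So $W'$ has $\nu$ zeros tending to $0$. Proposition 6 then gives $\nu=1$, and $|\xi|+|\eta|=O(|p-q|)$ at a point where $u,v\to0$. Thus $|a|+|b|=o(|p-q|)$, and $\bar\beta_3=0$. This proves the claim for $\nu=1,2,3$.

### Step 4: the Wronskians

We show that
$$\operatorname{Wr}(M_0/z,\dots,M_j/z)\ne0\quad\text{on }[0,z_0),\qquad 0\le j\le d. \tag{17}$$
On $(0,z_0)$ this follows from (A), (C) and Step 2. It remains to treat $z=0$.

For a segment, $B(\mu_0)\ne0$. Otherwise $A=B=0$ and $X_0$ would have a rotational symmetry of order three. Rotate so that $B>0$ for all $\mu$. Modulo $\ell_1=B\operatorname{Im}A$, the quantity $\ell_2$ is then a unit times $(2\operatorname{Re}A+B)\operatorname{Im}C$, and $\ell_3$ is a multiple of this product. So in (B) we may drop $\ell_3$ and replace $\ell_2$ by this product. Both of its factors vanish at $\mu_0$.

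In both cases write $\ell_i=\sum_jQ_{ij}\beta_j$ for $0\le i\le d$, and let $Q$ be the matrix $(Q_{ij}(\mu_0))$. By (B), for any $y\in\mathbb R^{d+1}$ the order of $\sum y_jM_j/z$ at $z=0$ is the least $i$ with $(Qy)_i\ne0$. Since the $M_j$ are independent, $Q$ is invertible. Statement (17) at $z=0$ says that all leading principal minors of $Q$ are nonzero.

*Triangle.* Here $A=B=0$ at $\mu_0$, and $B$ vanishes on $L$. Along the first three arcs of Step 1 we have, respectively:

- $\beta_0=\varepsilon$ and $\ell_1,\ell_2,\ell_3=O(\varepsilon^2)$;
- $\beta_1=\varepsilon^2$ and $\ell_2,\ell_3=O(\varepsilon^3)$;
- $\beta_2=2\varepsilon^4$ and $B=O(\varepsilon^2)$, so that $\ell_3=O(\varepsilon^5)$.

So $Q$ is upper triangular, and its leading minors are nonzero.

*Segment.* The new $\ell_2$ vanishes to second order at $\mu_0$, so $Q_{20}=Q_{21}=0$. Hence the leading $2\times2$ minor is nonzero.

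The area $\mathcal A(z)$ enclosed by an oval is, up to sign, the first-order Melnikov function for the parameter $l$. So it lies in the span of $M_0$ and $M_1$. It is not a multiple of $M_0$, since $M_0\to0$ at $\Gamma$. As $\operatorname{Wr}(M_0,M_1)\ne0$ on $(0,z_0)$, the ratio $M_0/\mathcal A$ is strictly monotone. It tends to $0$ at $\Gamma$, so it is nonzero at $z=0$. This completes the proof of (17).

### Proof of Theorem 3

By Step 3, $M$ is a nontrivial combination of $M_0,\dots,M_{d-\nu}$. By (17), the functions $M_j/z$ form an extended complete Chebyshev system on $[0,z_0)$. So $M/z$ has at most $d-\nu$ zeros there, counted with multiplicity. By $(\ast)$, the total number of limit cycles is at most $\nu+(d-\nu)=d$. ∎
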